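# A calculus proof of Simon's theorem on the long time limits of the Schur flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon classified the long time limits of the real semi-infinite Schur flow by tracking the zeros of orthogonal polynomials on the unit circle. We prove his classification in one page, directly from the differential equation, using only one-variable calculus. A second short argument, which also makes no use of zeros, identifies the limits in terms of the spectral measure. The first proof does not depend on integrability, and it extends to a class of non-integrable lattices.

## 1. Introduction

The real Schur flow is the system

$$
\alpha_n'=(1-\alpha_n^2)(\alpha_{n+1}-\alpha_{n-1})\quad(n\ge0),\qquad \alpha_{-1}\equiv-1. \tag{1}
$$

A *solution* is a sequence of $C^1$ functions $\alpha_n:[0,\infty)\to(-1,1)$ satisfying (1). There is exactly one solution for each choice of initial values in $(-1,1)$. This is known, and is reproved in Section 3.

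The main theorem of Simon's paper [S] is the following.

**Theorem A** ([S, Theorem 1.1]). *For every solution of (1), each $\alpha_n(t)$ converges as $t\to\infty$. The sequence of limits, indexed by $n\ge0$, has one of the forms*

- (i) $(1,-1,1,-1,\dots)$,
- (ii) $(1,-x_1,1,-x_2,\dots)$,
- (iii) $(x_1,-1,x_2,-1,\dots)$.

*In (ii) and (iii), all $x_k$ lie in $(-1,1)$, and there is $N$ with $1\le N\le\infty$ such that $x_k>x_{k+1}$ for $k<N$ and $x_k=x_N$ for $k\ge N$.*

Simon also determined the limits from the initial data. Let $\mu$ be the probability measure on the unit circle whose Verblunsky coefficients are $\alpha_n(0)$; the definition is recalled in Section 3. Its support $S$ is infinite and invariant under conjugation. Let $\Theta$ be the least $\theta\in[0,\pi]$ such that $e^{i\theta}$ is an accumulation point of $S$.

If $\Theta>0$, list the angles $\theta\in(0,\Theta)$ with $e^{i\theta}\in S$ as $\theta_1<\theta_2<\cdots$. If there are infinitely many, they increase to $\Theta$. If there are only $m<\infty$, put $\theta_k=\Theta$ for all $k>m$.

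**Theorem B** ([S, Theorem 4.5]). *If $\Theta=0$, case (i) holds. If $\Theta>0$, case (ii) holds when $1\in S$, case (iii) holds when $1\notin S$, and in both cases $x_k=\cos\theta_k$ for all $k$.*

### Previous work

The analogous results for the Toda lattice are due to Moser [M] in the finite case and to Deift, Li and Tomei [DLT] in the semi-infinite case. Finite Schur flows were studied by Ammar and Gragg [AG] and by Faybusovich and Gekhtman [FG]. Killip and Nenciu [KN] found the asymptotics of the finite Ablowitz–Ladik hierarchy. Golinskii [G] developed the spectral solution of the semi-infinite flow. He found the asymptotics for zero initial data and obtained partial results for other data.

The only proof of Theorems A and B that I know of in the literature is Simon's. It starts from the spectral solution, writes $\alpha_n(t)$ as a product of zeros of an orthogonal polynomial, and finds the limits of those zeros. This requires:

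- the Denisov–Simon theorem on zeros near an isolated mass point;
- a two-stage exponential estimate for those zeros;
- a factorization of an orthogonal polynomial over a subset of its zeros;
- concentration lemmas at the edge of the essential spectrum, for measures with moving polynomial weights;
- an induction that carries limits of zeros from one degree to the next.

### What is new

Theorems A and B are Simon's. The contribution here is their proofs, which use none of the five ingredients above and no theorem about the Toda lattice.

Section 2 proves Theorem A in full, including all strict inequalities. It uses no measures, polynomials, operators or cited results. Section 3 deduces Theorem B, quoting only the Szegő recursion and Verblunsky's theorem. Section 4 shows that the proof of Theorem A applies to a wider class of lattices.

Some of the devices are classical. Obtaining convergence from monotone bounded partial sums is a standard argument for the Toda lattice (cf. [M], [DNT]). Identity (5) below is a logarithmic conservation law of a kind familiar for Volterra-type lattices (cf. [ASh]). What matters here is that its flux has a fixed sign and vanishes at the boundary. The finer structure of the limits then follows from a comparison argument, Step 3.

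## 2. Proof of Theorem A

Put

$$
\beta_n=(-1)^n\alpha_n,\qquad w_n=1-\beta_n\qquad(n\ge-1),
$$

and $y_n=\operatorname{artanh}\beta_n$ for $n\ge0$. Then $w_{-1}=0$, and $0<w_n<2$ for $n\ge0$. Equation (1) becomes

$$
\beta_n'=(1-\beta_n^2)(w_{n+1}-w_{n-1}), \tag{2}
$$

or equivalently

$$
y_n'=w_{n+1}-w_{n-1}=\beta_{n-1}-\beta_{n+1}. \tag{3}
$$

In particular,

$$
-w_{n-1}\le\beta_n'\le w_{n+1}. \tag{4}
$$

Call a function of $t$ *small* if it is $O(e^{-ct})$ as $t\to\infty$ for some $c>0$.

**Step 1.** *Each $\beta_n$ has a limit $b_n\in(-1,1]$. Of any two consecutive $b_n$, at least one equals $1$.*

By (2), $(\log(1+\beta_j))'=w_jw_{j+1}-w_{j-1}w_j$. Hence $L_n=\sum_{j=0}^n\log(1+\beta_j)$ satisfies

$$
L_n'=w_nw_{n+1}>0. \tag{5}
$$

Since $L_n\le(n+1)\log2$, it has a finite limit. So does $\log(1+\beta_n)=L_n-L_{n-1}$, where $L_{-1}=0$. This proves the first assertion. Now $L_n'\to(1-b_n)(1-b_{n+1})$, and this limit must be $0$ because $L_n$ is bounded.

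**Step 2.** *For $n\ge0$ we have $b_{n-1}\ge b_{n+1}$, where $b_{-1}=1$. If the inequality is strict, then $w_n$ is small.*

Since $b_n>-1$, the function $y_n$ is bounded below. By (3), $y_n'\to b_{n-1}-b_{n+1}$, so this limit is nonnegative. If it is positive, then $y_n$ grows linearly, and $w_n=1-\tanh y_n\le2e^{-2y_n}$ is small.

**Step 3.** *Suppose that $q\ge0$ and $b_q>b_{q+2}$. Then $b_q<1$, and if $q\ge2$ then also $b_{q-2}>b_q$.*

By Step 2, $w_{q+1}$ is small. Since $y_q'\le w_{q+1}$, the function $y_q$ is bounded above. Hence $b_q<1$.

Let $p\ge0$ be the least index of the same parity as $q$ such that $b_p=b_{p+2}=\dots=b_q$. By Step 2, it suffices to show that $p=q$.

First, $w_{p-1}$ is small. For $p=0$ it vanishes. For $p\ge1$ we have $b_{p-2}\ne b_p$, by minimality if $p\ge2$ and because $b_{-1}=1>b_q$ if $p=1$. So Step 2 applies.

Using $b_p=b_q$ and then (4), we get

$$
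\beta_p(t)-\beta_q(t)=\int_t^\infty(\beta_q'-\beta_p')\,ds\le\int_t^\infty(w_{q+1}+w_{p-1})\,ds\le Ce^{-ct}
$$

for some $C,c>0$. If $p<q$, then (3) telescopes to

$$
(y_{p+1}+y_{p+3}+\dots+y_{q-1})'=\beta_p-\beta_q\le Ce^{-ct},
$$

so the sum in parentheses is bounded above. But $b_p=b_{p+2}=\dots=b_q<1$, so Step 1 gives $b_{p+1}=b_{p+3}=\dots=b_{q-1}=1$. Every term of the sum therefore tends to $+\infty$. This contradiction shows that $p=q$.

**Conclusion.** By Step 2, the sequences $(b_0,b_2,\dots)$ and $(b_1,b_3,\dots)$ are nonincreasing. If each had a term below $1$, then $b_n<1$ for all large $n$, contrary to Step 1. So one of them is identically $1$. Call the other $x_1\ge x_2\ge\cdots$. All its terms exceed $-1$, and repeated use of Step 3 gives

$$
x_k>x_{k+1}\quad\Longrightarrow\quad 1>x_1>x_2>\dots>x_{k+1}. \tag{6}
$$

If $x_1=1$, then (6) forces $x_k=1$ for all $k$. This is case (i).

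If $x_1<1$, let $N$ be the first index with $x_N=x_{N+1}$, or $N=\infty$ if there is none. By (6), $x_k=x_N$ for all $k\ge N$. The sequence $(b_n)_{n\ge0}$ is $(1,x_1,1,x_2,\dots)$ or $(x_1,1,x_2,1,\dots)$. Since $\alpha_n\to(-1)^nb_n$, these are cases (ii) and (iii). ∎

## 3. Proof of Theorem B

We compute the exponential growth rate of one norm in two ways, once from the flow and once from the measure.

### Standard facts

Let $\nu$ be a finite positive measure on the unit circle with infinite support, and write $\langle f,g\rangle=\int f\bar g\,d\nu$. Let $\Phi_n$ be the monic orthogonal polynomial of degree $n$. Put $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$ and $h_n=\|\Phi_n\|^2$. By orthogonality,

$$
h_n=\min\{\|P\|^2: P\text{ monic of degree }n\}. \tag{7}
$$

Also $\langle z^j,\Phi_n^*\rangle=\langle\Phi_n,z^{n-j}\rangle$, so

$$
\langle P,\Phi_n^*\rangle=P(0)\,h_n\qquad\text{if }\deg P\le n. \tag{8}
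$$

We quote two textbook results [OPUC, §§1.5 and 1.7].

*Szegő recursion.* There are numbers $\gamma_n$ with $|\gamma_n|<1$, the Verblunsky coefficients of $\nu$, such that

$$
z\Phi_n=\Phi_{n+1}+\bar\gamma_n\Phi_n^*,\qquad h_{n+1}=(1-|\gamma_n|^2)h_n. \tag{9}
$$

*Verblunsky's theorem.* Every sequence in the open unit disk is the sequence of Verblunsky coefficients of exactly one probability measure with infinite support.

Reflecting $\nu$ in the real axis conjugates the coefficients of every $\Phi_n$, and hence every $\gamma_n$. Since the $\alpha_n(0)$ are real, $\mu$ is therefore invariant under conjugation. For any invariant measure the $\Phi_n$ have real coefficients, and, with $\gamma_{-1}=-1$,

$$
\Phi_n^*(0)=1,\qquad \Phi_n(0)=(\text{coefficient of }z^n\text{ in }\Phi_n^*)=-\gamma_{n-1}. \tag{10}
$$

From now on take $d\nu=e^{t(z+\bar z)}d\mu$, which is invariant. Then $\Phi_n$, $h_n$ and $\gamma_n$ depend smoothly on $t$, by the Gram–Schmidt formulas.

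### The growth rate from the flow

The first assertion of the next lemma is the known spectral solution of (1); see [FG], [G]. We include a proof for completeness. The idea of differentiating the orthogonality relations is taken from [G, Theorem 2].

**Lemma 1.** *For all $n\ge0$ and $t\ge0$, we have $\gamma_n(t)=\alpha_n(t)$ and $(\log h_n)'=2\beta_{n-1}\beta_n$.*

*Proof.* Primes denote derivatives in $t$. For polynomials $f,g$ depending smoothly on $t$,

$$
\langle f,g\rangle'=\langle f',g\rangle+\langle f,g'\rangle+\langle zf,g\rangle+\langle f,zg\rangle.
$$

Apply this to $\langle\Phi_{n+1},\Phi_n^*\rangle=0$. The $t$-derivatives of both polynomials have degree at most $n$. By orthogonality and (8)–(10), the four terms are, in order,

$$
-\gamma_n'h_n,\qquad 0,\qquad \gamma_{n+1}h_{n+1},\qquad -\gamma_{n-1}h_{n+1}.
$$

Their sum is zero and $h_{n+1}/h_n=1-\gamma_n^2$. So $(\gamma_n)$ solves (1), with $\gamma_n(0)=\alpha_n(0)$.

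The right side of (1) is $6$-Lipschitz on $[-1,1]^3$ in the maximum norm. Integrating (1) and inducting on $k$ gives $|\gamma_n(t)-\alpha_n(t)|\le2(6t)^k/k!$ for all $n$, $t$ and $k$. Hence $\gamma_n=\alpha_n$.

Finally, apply the same rule to $h_n=\langle\Phi_n,\Phi_n\rangle$. The first two terms vanish, and

$$
h_n'=2\langle z\Phi_n,\Phi_n\rangle=2\gamma_n\langle\Phi_n^*,\Phi_n\rangle=-2\gamma_n\gamma_{n-1}h_n=2\beta_{n-1}\beta_nh_n.\qquad∎
$$

### The growth rate from the measure

For real $x$, put $S_x=\{z\in S:\operatorname{Re}z>x\}$, and let

$$
\lambda_n=\inf\{x: S_x\text{ has at most }n\text{ points}\}.
$$

**Lemma 2.** $\displaystyle\lim_{t\to\infty}\frac{\log h_n(t)}{2t}=\lambda_n$.

*Proof.* If $x>\lambda_n$, some monic polynomial of degree $n$ vanishes on $S_x$. Using it in (7), as in [S, §2], gives $h_n(t)\le Ce^{2tx}$.

If $x<\lambda_n$, then $S_x$ has more than $n$ points. A polynomial that vanishes $\mu$-almost everywhere on $S_x$ vanishes on all of $S_x$, because this set is relatively open in the support. Thus $1,z,\dots,z^n$ are linearly independent in $L^2(S_x,\mu)$. In that space, $z^n$ is at a distance $\delta>0$ from the span of the lower powers. By (7), $h_n(t)\ge\delta^2e^{2tx}$.

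Let $x\to\lambda_n$ from each side. ∎

### Comparison

Lemmas 1 and 2, together with $\beta_n\to b_n$, give

$$
b_{n-1}b_n=\lambda_n\qquad(n\ge0). \tag{11}
$$

In cases (i), (ii) and (iii) of Theorem A, the left side of (11) is respectively the sequence

$$
(1,1,1,\dots),\qquad(1,x_1,x_1,x_2,x_2,\dots),\qquad(x_1,x_1,x_2,x_2,\dots),
$$

with $x_1<1$.

The set $S_x$ is finite for $x>\cos\Theta$ and infinite for $x<\cos\Theta$. So $(\lambda_n)$ lists the real parts of the points of $S_{\cos\Theta}$ in nonincreasing order, followed, if these run out, by $\cos\Theta$ repeated forever. Nonreal points of $S$ come in conjugate pairs. With $c_k=\cos\theta_k<1$, we therefore have

$$
(\lambda_n)_{n\ge0}=
\begin{cases}
(1,1,1,\dots)&\text{if }\Theta=0,\\
(1,c_1,c_1,c_2,c_2,\dots)&\text{if }\Theta>0\text{ and }1\in S,\\
(c_1,c_1,c_2,c_2,\dots)&\text{if }\Theta>0\text{ and }1\notin S.
\end{cases}
$$

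Comparing the two lists proves Theorem B. ∎

## 4. Two by-products

**Exponential convergence.** Section 2 also shows that $\alpha_n$ converges exponentially fast for $n\le2N-2$ in case (ii), and for $n\le2N-3$ in case (iii). Indeed, let $n$ be in this range. If $b_n=1$, then $b_{n-1}>b_{n+1}$, so $w_n$ is small by Step 2. If $b_n<1$, then $w_{n-1}$ and $w_{n+1}$ are small by the case just treated (recall that $w_{-1}=0$). So $\beta_n'$ is small by (4).

**Non-integrable lattices.** By Yamilov's classification, as recalled in [ASu, §1], the lattice $u_n'=r(u_n)(u_{n+1}-u_{n-1})$ is integrable only when $r$ is a polynomial of degree at most two. The next result therefore shows that Theorem A does not depend on integrability.

**Theorem C.** *Let $g_0,g_1,\dots$ be positive continuous functions on $[-1,1]$. The conclusion of Theorem A holds for every sequence of $C^1$ functions $\alpha_n:[0,\infty)\to(-1,1)$ satisfying*

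$$
\alpha_n'=g_n(\alpha_n)(1-\alpha_n^2)(\alpha_{n+1}-\alpha_{n-1}),\qquad\alpha_{-1}\equiv-1.
$$

*Proof.* Now $\beta_n'=f_n(\beta_n)(w_{n+1}-w_{n-1})$, where $f_n(s)=g_n((-1)^ns)(1-s^2)$. In Section 2, replace $\log(1+\beta_n)$ by $F_n(\beta_n)$ and $\operatorname{artanh}\beta_n$ by $Y_n(\beta_n)$, where

$$
F_n(s)=\int_0^s\frac{1-r}{f_n(r)}\,dr,\qquad Y_n(s)=\int_0^s\frac{dr}{f_n(r)}.
$$

Identities (3) and (5) are unchanged, and (4) holds with both bounds multiplied by $\max f_n$.

The function $F_n$ is continuous and strictly increasing on $(-1,1]$, and tends to $-\infty$ at $-1$. This is all that Step 1 uses.

The function $Y_n$ is an increasing bijection from $(-1,1)$ onto $\mathbb R$, and $\operatorname{artanh}s\ge(\min g_n)\,Y_n(s)$ for $s\ge0$. So linear growth of $Y_n(\beta_n)$ still makes $w_n$ small. Steps 2 and 3 and the conclusion now apply as written. ∎
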